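\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\bm}{{\boldsymbol m}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\E}{\mathcal E}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Convergence of expansion formulas for multiple series]
{Convergence of expansion formulas for multiple basic hypergeometric series over $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatnagar and Rai, and then He, extended Liu's expansion formula to multiple series over the root system $A_n$, under the assumption that the resulting series converge. We replace this assumption by a necessary and sufficient condition on the function being expanded, and find the exact radius of convergence. We deduce a description of all the factors $K$ for which their transformation formulas hold, a growth theorem with the best possible constant, and a test for which infinite products can be expanded.
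\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Zhi-Guo Liu \cite{Liu} showed how to expand an analytic function in a series determined by its values along a geometric progression, and drew from this a number of classical results on $q$-series. Bhatnagar and Rai \cite{BR} and He \cite{He} carried the expansion over to multiple series on the root system $A_n$. Their general theorems hold on condition that the multiple series converges. In this paper we determine when it does.

We begin with the one-variable formula. Let $0<|q|<1$. We use the notation of \cite{GR} with the base omitted, so that $(u)_k=\prod_{i=0}^{k-1}(1-uq^i)$ for $0\le k\le\infty$, and $(u,v)_k=(u)_k(v)_k$. After a change of notation, Liu's formula \cite[Theorem 1.1]{Liu} reads
\begin{equation}\label{liu}
F(y)=\sum_{k=0}^\infty\frac{(1-aq^{2k})(a,1/y)_k}{(1-a)(q,aqy)_k}\,y^k
\sum_{m=0}^k\frac{(q^{-k},aq^k)_m}{(q,aq)_m}\,q^mF(q^m).
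\end{equation}
It holds near the origin for every analytic $F$. Wang and Ma applied it to $F=KS$, where $K$ is a given function and $S$ is a series of the same shape with $b$ in place of $a$; their work is described in \cite[\S1]{BR}.

In $n$ dimensions, write $Y=y_1\cdots y_n$ and $|\bk|=k_1+\dots+k_n$. The function $y^k(1/y)_k/(aqy)_k$ is replaced by one of
\begin{equation}\label{bases}
\frac{Y^{|\bk|}\prod_{r,s=1}^n\bigl(x_r/(x_sy_s)\bigr)_{k_r}}{\prod_{s=1}^n(aqx_sy_s)_{|\bk|}},
\qquad
\frac{Y^{|\bk|}\prod_{r,s=1}^n\bigl(x_r/(x_sy_s)\bigr)_{k_r}}{(aqY)_{|\bk|}}.
\end{equation}
Bhatnagar and Rai \cite[Theorem 2.2]{BR} expand $KS$ in the first family, and He \cite[Theorem 1.2]{He} in the second. Both prove a terminating identity by matrix inversion. Both then assume that the two sides are analytic and converge absolutely near the origin, and apply the identity theorem. The difficulty of meeting this hypothesis is pointed out in \cite[Remark 2.4]{BR}.

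For $n\ge2$ the hypothesis turns out to be a strong restriction, and it can be described exactly. We prove the following results, for both families at once.
\begin{enumerate}
\item The expansion of $F$ converges for $|Y|<R$ if and only if $F$, with its denominators cleared, is holomorphic in that unbounded region, is symmetric in the variables $x_sy_s$, and satisfies an explicit growth condition (Theorem~\ref{th:main}).
\item The expansion of $KS$ converges for every convergent $S$ if and only if $K$ is a fixed product times a symmetric polynomial whose coefficients are analytic functions of $Y$ (Theorem~\ref{th:K}).
\item A simple growth condition with the constant $n/\bigl(2(n-1)\log|q|^{-1}\bigr)$ is sufficient, and this constant is best possible (Theorem~\ref{th:growth}). In particular, the direct analogue of Liu's theorem is false for $n\ge2$, even for symmetric entire functions.
\end{enumerate}

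Two observations underlie the proofs. The functions \eqref{bases} are symmetric in the variables $x_sy_s$, and at a general point their size is $|Y|^{|\bk|}$. So the expansion converges like a power series in the single variable $Y$, and we need a Cauchy inequality for its coefficients. These are finite sums with heavy cancellation. The symmetry lets us replace one summation by an integral over a large circle, after which no further cancellation is needed.

In one variable, estimating interpolation coefficients by contour integrals is classical. Growth conditions involving $\log^2|z|$ appear in the $q$-Taylor theorems of Ismail and Stanton \cite{IS}. For other one-variable convergence theorems see Ma \cite{Ma} and Abdulsalam and Schlosser \cite{AS}; for elliptic expansion formulas see Bhatnagar and Kumari \cite{BK}.

In \S\ref{sec:bailey} we put the $A_n$ Bailey transform in the form we need, and in \S\ref{sec:main} we prove the convergence theorem. Transformation formulas are treated in \S\ref{sec:K} and infinite products in \S\ref{sec:products}. Theorem numbers in \cite{BR} and \cite{He} refer to the arXiv versions.

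\section{The $A_n$ Bailey transform}\label{sec:bailey}

In this section we fix notation and express the coefficients as sums of residues.

Put $Q=|q|$. The numbers $x_1,\dots,x_n$ are non-zero, and $x_r/x_s\notin q^{\mathbb Z}$ for $r\ne s$; this says only that the usual denominators do not vanish. Multi-indices $\bj,\bk,\bm$ have $n$ non-negative integer entries, and $\bm\le\bk$ is meant entry by entry. Indices $r,s$ run from $1$ to $n$ unless restricted. We work with the variables $z_s=x_sy_s$ and write
\[
X=x_1\cdots x_n,\qquad Y=z_1\cdots z_n/X,\qquad \Delta(\bz)=\prod_{r<s}(z_s-z_r).
\]
The points $\bx q^{\bm}=(x_1q^{m_1},\dots,x_nq^{m_n})$ are called \emph{nodes}. The common numerator in \eqref{bases} is
\begin{equation}\label{phi}
\varphi_\bk(\bz)=Y^{|\bk|}\prod_{r,s}(x_r/z_s)_{k_r}
=X^{-|\bk|}\prod_{r,s}\prod_{i=0}^{k_r-1}(z_s-x_rq^i).
\end{equation}
It is a symmetric polynomial of degree $|\bk|$ in each variable, and $\varphi_\bk(\bx q^\bm)\ne0$ if and only if $\bk\le\bm$.

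For the denominators, fix symmetric polynomials $L_1,L_2,\dots$ of degree at most one in each variable. We assume that $L_i$ has constant term $1$, that its other coefficients are $O(Q^i)$, and that it vanishes at no node. Put
\[
\psi_\bk=\frac{\varphi_\bk}{L_1\cdots L_{|\bk|}},\qquad N_l=\prod_{i\ge l}L_i,\qquad N=N_1 .
\]
The two families \eqref{bases} correspond to
\begin{align}
L_i&=\prod_s(1-aq^iz_s), & N&=\prod_s(aqz_s)_\infty;\label{typeI}\\
L_i&=1-aq^iY, & N&=(aqY)_\infty.\label{typeII}
\end{align}

Let $F(\bm)$ be arbitrary complex numbers. By triangularity, there are unique $c_\bk$ such that
\begin{equation}\label{interp}
F(\bm)=\sum_{\bk\le\bm}c_\bk\,\psi_\bk(\bx q^\bm)\quad\text{for all }\bm .
\end{equation}
We call $\sum c_\bk\psi_\bk$ the \emph{expansion} of $F$. The expansion of a function means that of its values at the nodes. The terminating cases of \cite[Theorem 2.2]{BR} and \cite[Theorem 1.2]{He} say that the right sides of those theorems are the expansions of the left sides.

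We need some circles. For $1\le p\le n$, a multi-index $\bm$ with $m_p=0$, and $\rho>0$, let
\[
\Gamma_p(\bm,\rho)=\{\bz:\ z_s=x_sq^{m_s}\text{ for }s\ne p,\ |Y|=\rho\}.
\]
This is the circle $|z_p|=\rho|x_p|Q^{-|\bm|}$ in a line parallel to the $z_p$-axis. Call $\rho$ \emph{regular} if $\rho\ne|q^ix_r/x_s|$ for all $i\in\mathbb Z$ and all $r,s$. Finally, let
\[
P_\bk(t)=\prod_r\prod_{i=0}^{k_r}(t-x_rq^i),
\]
a polynomial of degree $|\bk|+n$ with simple zeros.

\begin{Lemma}\label{lem:res}
Let $\rho$ be regular. Let $f$ be a symmetric meromorphic function which is holomorphic near the closed discs bounded by the circles below. Then
\begin{equation}\label{res}
\sum_{\substack{\bm\le\bk\\ Q^{|\bm|}<\rho}}
\frac{f(\bz)\Delta(\bz)}{\prod_sP_\bk'(z_s)}\bigg|_{\bz=\bx q^\bm}
=\sum_{\substack{\bm\le\bk\\ m_n=0}}\frac1{2\pi i}\oint_{\Gamma_n(\bm,\rho)}
\frac{f(\bz)\Delta(\bz)\,dz_n}{P_\bk(z_n)\prod_{s<n}P_\bk'(z_s)} .
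\end{equation}
\end{Lemma}

\begin{proof}
The right side is the sum of the antisymmetric expression $f\Delta/\prod_sP'_\bk(z_s)$ over the points
\[
(x_1q^{m_1},\dots,x_{n-1}q^{m_{n-1}},x_rq^l),\qquad 0\le m_s\le k_s,\quad 0\le l\le k_r,\quad 1\le r\le n,
\]
at which $|Y|<\rho$. For a fixed $r<n$, interchanging $m_r$ and $l$ permutes these points and changes the sign of the summand. So these terms add up to zero. The terms with $r=n$ form the left side.
\end{proof}

\begin{Proposition}[The $A_n$ Bailey transform as a sum of residues]\label{prop:coef}
We have $c_{\boldsymbol 0}=F(\boldsymbol 0)$, and for $|\bk|\ge1$,
\begin{equation}\label{coef}
c_\bk=\gamma_\bk\sum_{\bm\le\bk}F(\bm)\,
\frac{L_1(\bz)\cdots L_{|\bk|-1}(\bz)\,\Delta(\bz)}{\prod_sP'_\bk(z_s)}\bigg|_{\bz=\bx q^\bm},
\end{equation}
where $\gamma_\bk=(-1)^{\binom n2}X^{|\bk|}\Delta(\bx q^\bk)L_{|\bk|}(\bx q^\bk)$.
\end{Proposition}

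\begin{Remark}
For \eqref{typeI} and \eqref{typeII}, this is a rewriting of Milne's matrix inversions \cite[Theorems 3.3 and 8.26]{Milne}. Multidimensional inversions involving arbitrary sequences are found in Schlosser \cite{Sch}. We include a proof for completeness.
\end{Remark}

\begin{proof}
It is enough to show that the right side of \eqref{coef} equals $\delta_{\bj\bk}$ when $F(\bm)=\psi_\bj(\bx q^\bm)$. If $\bj\not\le\bk$, every term vanishes.

If $\bj\le\bk$ and $\bj\ne\bk$, then $f=\psi_\bj L_1\cdots L_{|\bk|-1}$ is a symmetric polynomial of degree at most $|\bk|-1$ in $z_n$. The integrands in \eqref{res} are then $O(z_n^{-2})$. Letting $\rho\to\infty$ shows that the sum is zero.

If $\bj=\bk$, only $\bm=\bk$ contributes. Its contribution is $1$, because
\[
\prod_sP'_\bk(x_sq^{k_s})=(-1)^{\binom n2}X^{|\bk|}\varphi_\bk(\bx q^\bk)\,\Delta(\bx q^\bk)^2.\qedhere
\]
\end{proof}

\section{Convergence of the $A_n$ expansion formulas}\label{sec:main}

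In this section we define a class of functions and show that it consists of exactly the functions that can be expanded.

For $0<R\le\infty$, let $D_R=\{\bz\in\mathbb C^n:|Y|<R\}$. This is a complete Reinhardt domain, and it contains all but finitely many nodes. For $\bm$ with $m_p=0$, define the weight
\begin{equation}\label{weight}
w_p(\bm)=Q^{-\binom{|\bm|+1}2-\sum_s\binom{m_s+1}2-\sum_{r<s}\min(m_r,m_s)}
\prod_s|x_p/x_s|^{m_s}.
\end{equation}
For $H$ holomorphic in $D_R$ and $0<\rho<R$, put
\[
\|H\|_\rho=\sup_{p,\bm}\ \max_{\bz\in\Gamma_p(\bm,\rho)}\frac{|H(\bz)|}{w_p(\bm)} .
\]
By the maximum principle, this is non-decreasing in $\rho$. Let $\E_R$ be the space of \emph{symmetric} holomorphic functions $H$ on $D_R$ with $\|H\|_\rho<\infty$ for all $\rho<R$.

\begin{Theorem}[A multiple series extension of \eqref{liu}]\label{th:main}
Let $F(\bm)$ be arbitrary complex numbers with expansion $\sum c_\bk\psi_\bk$, and put
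\[
1/R_F=\limsup_{|\bk|\to\infty}|c_\bk|^{1/|\bk|}.
\]
For $0<R\le\infty$, the following are equivalent.
\begin{enumerate}
\item[(i)] $R_F\ge R$.
\item[(ii)] The expansion converges absolutely at every point of $D_R$ where $N\neq0$.
\item[(iii)] There is $H\in\E_R$ with $H(\bx q^\bm)=N(\bx q^\bm)F(\bm)$ at every node in $D_R$.
\end{enumerate}
When they hold, $H$ is unique, and
\begin{equation}\label{main}
\frac{H(\bz)}{N(\bz)}=\sum_{\bk}c_\bk\psi_\bk(\bz)\qquad(\bz\in D_R,\ N(\bz)\ne0),
\end{equation}
locally uniformly. On the other hand, suppose that $|Y|>R_F$, that $N(\bz)\ne0$, and that no $z_s$ has the form $x_rq^i$ with $i\ge0$. Then the terms of the expansion at $\bz$ are unbounded.
\end{Theorem}

\begin{Remarks}\
\begin{enumerate}
\item We call $R_F$ the \emph{radius} of the expansion. It is the supremum of the $R$ for which (iii) holds, and is $0$ if there is no such $R$.
\item Any sequence $c_\bk$ arises from some $F$ by \eqref{interp}. Hence a function $F$ analytic near the origin is, near the origin, the sum of an absolutely convergent series $\sum c_\bk\psi_\bk$ if and only if $NF$ continues to a member of some $\E_R$.
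\item The space $\E_R$ does not involve the $L_i$. Thus the radius of the expansion of $H/N$ does not depend on $a$, and is the same for both families \eqref{bases}.
\item For $n=1$ the growth condition is empty, and we recover \eqref{liu}. For $n=2$ it says that
\[
|H(x_1q^m,t)|\le C_\rho\,|x_2/x_1|^mQ^{-m(m+1)}\quad\text{for }|t|=\rho|x_2|Q^{-m},\ m\ge0,
\]
and likewise with $x_1$ and $x_2$ interchanged.
\end{enumerate}
\end{Remarks}

The proof needs two lemmas. From now on, $c$ and $C$ denote positive constants that do not depend on the multi-indices or on the point $\bz$ of a circle. We write $u\asymp v$ for $cv\le u\le Cv$.

Permuting the labels $1,\dots,n$ in the $x_r$, the $z_r$ and the multi-indices simultaneously changes nothing. So it suffices to make estimates on $\Gamma_n(\bm,\rho)$, where $m_n=0$. For such $\bm$, put $M=|\bm|$ and, with $\br u=\max(1,|u|)$,
\[
\kappa_r(i)=\prod_{s<n}\br{q^{i-m_s}x_r/x_s},\qquad
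G(\bj)=\prod_r\prod_{i=0}^{j_r-1}\kappa_r(i).
\]
Note that $\kappa_r(i)\ge1$, and that
\begin{equation}\label{kappa}
\kappa_r(i)\ge c\,Q^{-\sum_{s<n}(m_s-i)_+},\qquad\text{where }u_+=\max(u,0).
\end{equation}
Since $L_i$ has degree at most one in $z_n$, we also have
\begin{equation}\label{Lbound}
|L_i(\bz)-1|\le CQ^{i-M}\quad\text{on and inside }\Gamma_n(\bm,\rho).
\end{equation}

\begin{Lemma}\label{lem:size}
Let $\rho$ be regular, and let a prime on a product mean that factors $1-u$ with $u=1$ are omitted. Then
\begin{align}
\sideset{}{'}\prod_{r,s}|(x_r/z_s)_{j_r}|&\asymp G(\bj)&&\text{for all $\bj$ and }\bz\in\Gamma_n(\bm,\rho),\label{size1}\\
G(m_1,\dots,m_{n-1},l)&\asymp w_n(\bm)&&\text{for }\max_sm_s\le l\le\infty.\label{size2}
\end{align}
\end{Lemma}

\begin{proof}
We have $|1-u|=\br u\,|1-u^*|$, where $u^*$ is one of $u$, $1/u$ and $|u^*|\le1$. Apply this to $u=q^ix_r/z_s$, with $r,s$ fixed and $i$ varying.

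If $s<n$, then $u$ runs through distinct terms of the fixed progression $(x_r/x_s)q^{\mathbb Z}$. If $s=n$, then $|u|=Q^{i+M}|x_r/x_n|/\rho$ runs through distinct terms of a fixed progression that avoids $1$. In both cases the product of the non-zero factors $|1-u^*|$ lies between two positive constants. The factors $\br u$ with $s=n$ have bounded product, since $i+M\ge0$. Those with $s<n$ give $G(\bj)$. This proves \eqref{size1}.

For fixed $v\ne0$ and $\mu=\min(j,m)$,
\begin{equation}\label{gauss}
\prod_{i=0}^{j-1}\br{vq^{i-m}}\asymp|v|^\mu Q^{\binom\mu2-\mu m}.
\end{equation}
Indeed, apart from boundedly many $i$ near $m$, the factor is $|v|Q^{i-m}$ for $i<m$ and $1$ for $i\ge m$.

Apply \eqref{gauss} to each pair $(r,s)$ in $G(m_1,\dots,m_{n-1},l)$. For $r<s<n$, the pairs $(r,s)$ and $(s,r)$ together give $Q^{-m_rm_s-\min(m_r,m_s)}$. The pair $(s,s)$ gives $Q^{-\binom{m_s+1}2}$, and the pair $(n,s)$ gives $|x_n/x_s|^{m_s}Q^{-\binom{m_s+1}2}$. Since $\sum_s\binom{m_s+1}2+\sum_{r<s}m_rm_s=\binom{M+1}2$, we obtain \eqref{size2}.
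\end{proof}

\begin{Lemma}\label{lem:term}
Let $\rho$ be regular and $B\ge1$. Then for all $\bj$, $p$, $\bm$ and $\bz\in\Gamma_p(\bm,\rho)$,
\[
|\varphi_\bj(\bz)N_{|\bj|+1}(\bz)|\le C\,(B\rho)^{|\bj|}B^{-|\bm|}\,w_p(\bm).
\]
\end{Lemma}

\begin{proof}
Take $p=n$. We may assume that $j_s\le m_s$ for all $s<n$, since otherwise $\varphi_\bj$ vanishes on the circle. Put $d=(M-|\bj|)_+$. By \eqref{size1} and \eqref{Lbound}, there is $C_1\ge1$ with
\[
|\varphi_\bj(\bz)|\le C\rho^{|\bj|}G(\bj),\qquad
|N_{|\bj|+1}(\bz)|\le C_1^{d+1}Q^{-\binom{d+1}2}.
\]
As $B^{-d}\le B^{|\bj|-M}$, it suffices to prove, for $B_1=BC_1$, that
\begin{equation}\label{Gbound}
G(\bj)\le C\,B_1^{-d}Q^{\binom{d+1}2}w_n(\bm).
\end{equation}

We increase $\bj$ in $d$ steps. Call an index $r$ \emph{open} if $r=n$ or $j_r<m_r$. At each step, choose an open $r$ with $j_r$ as small as possible, and add $1$ to $j_r$. This multiplies $G(\bj)$ by $\kappa_r(j_r)$, where $\bj$ now denotes the multi-index before the step. For each $s<n$, either $j_s=m_s$ or $j_s\ge j_r$, and so $(m_s-j_r)_+\ge m_s-j_s$. Hence, by \eqref{kappa},
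\[
\kappa_r(j_r)\ge c\,Q^{-(M-|\bj|)}Q^{-j_n},
\]
and we may take $c\le1$.

Choose an integer $J\ge0$ with $cQ^{-J}\ge B_1$. A step taken while $j_n<J$ raises an entry $j_r\le j_n<J$, so there are at most $nJ$ such steps. During the $d$ steps, $M-|\bj|$ takes the values $d,d-1,\dots,1$. Thus $G$ is multiplied in all by at least
\[
(c/B_1)^{nJ}B_1^dQ^{-\binom{d+1}2}.
\]
Its final value is at most $G(m_1,\dots,m_{n-1},\infty)$. Now \eqref{size2} gives \eqref{Gbound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Divergence, and (ii) implies (i).} Fix $\bz$ with $Y\ne0$, $N(\bz)\ne0$ and no $z_s$ of the form $x_rq^i$, $i\ge0$. The partial products of $(x_r/z_s)_\infty$ and of $N(\bz)$ are non-zero and have non-zero limits. So $|\psi_\bk(\bz)|\asymp|Y|^{|\bk|}$, with constants depending on $\bz$. This proves the last assertion of the theorem. Such points are dense in $D_R$, so (ii) implies (i).

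\emph{Uniqueness.} Suppose a holomorphic function on $D_R$ vanishes at the nodes in $D_R$. A small polydisc about the origin contains all nodes whose indices are all large. Applying the identity theorem to one variable at a time shows that the function vanishes on this polydisc, and hence on $D_R$.

\emph{(i) implies (ii), (iii) and \eqref{main}.} Let $0<\rho<R$. On a compact set where $|Y|\le\rho$, the $N_l$ are uniformly bounded, and \eqref{phi} gives
\[
|\varphi_\bk(\bz)|\le\prod_r\prod_{i=0}^{k_r-1}(\rho+CQ^i)\le C'\rho^{|\bk|}.
\]
Since $\sum|c_\bk|\rho^{|\bk|}<\infty$, the series
\begin{equation}\label{Hseries}
H=\sum_\bk c_\bk\varphi_\bk N_{|\bk|+1}=\sum_\bk c_\bk N\psi_\bk
\end{equation}
converges absolutely and locally uniformly on $D_R$. Its sum is holomorphic and symmetric, and has the required values at the nodes by \eqref{interp}. Lemma~\ref{lem:term} with $B=1$ gives $\|H\|_\rho<\infty$ for regular $\rho<R$, and hence for all $\rho<R$.

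\emph{(iii) implies (i).} Fix a regular $\rho<R$. We show that $c_\bk=O(\rho^{-|\bk|})$. By relabelling, we may assume that $k_n$ is the largest entry of $\bk$. Note that
\[
|\gamma_\bk|\le C|X|^{|\bk|}|\Delta(\bx q^\bk)|\le C'|X|^{|\bk|},\qquad
P_\bk(t)=t^{|\bk|+n}\prod_r(x_r/t)_{k_r+1}.
\]

First consider the terms of \eqref{coef} with $Q^{|\bm|}>\rho$. They come from a finite set of $\bm$ that does not depend on $\bk$. For each such $\bm$ we have
\[
\prod_s|P'_\bk(x_sq^{m_s})|\asymp\bigl(|X|Q^{|\bm|}\bigr)^{|\bk|}\qquad(\bk\ge\bm).
\]
So these terms contribute $O(\rho^{-|\bk|})$.

In the remaining terms, $F(\bm)L_1\cdots L_{|\bk|-1}$ is the value at the node of the symmetric function $f=H/N_{|\bk|}$. On the discs in Lemma~\ref{lem:res} we have $|\bk|-M\ge k_n\ge|\bk|/n$. By \eqref{Lbound}, it follows that $|N_{|\bk|}|\ge1/2$ on all of them once $|\bk|$ is large. The lemma therefore applies, and it remains to estimate $\gamma_\bk$ times each integral in \eqref{res}.

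Fix $\bm\le\bk$ with $m_n=0$, and put
\[
k'=k_1+\dots+k_{n-1},\qquad
\sigma=\sum_{r<s<n}\min(m_r,m_s),\qquad
\delta=\sum_{r<s<n}|m_r-m_s|.
\]
Then $2\sigma+\delta=(n-2)M$. Since $\bm\le\bk$ and $k_n$ is the largest entry,
\begin{equation}\label{e1}
|\gamma_\bk|\le C|X|^{|\bk|}Q^{\sum_{r<s}\min(k_r,k_s)}\le C|X|^{|\bk|}Q^{\sigma+k'}.
\end{equation}
On $\Gamma_n(\bm,\rho)$, the numerator of the integrand satisfies
\begin{equation}\label{e2}
|f(\bz)|\le2\|H\|_\rho\,w_n(\bm),\qquad|\Delta(\bz)|\le CQ^{\sigma-(n-1)M}.
\end{equation}
The denominator has modulus
\[
|z_n|\,(|X|\rho)^{|\bk|+n-1}\sideset{}{'}\prod_{r,s}|(x_r/z_s)_{k_r+1}| .
\]
By Lemma~\ref{lem:size} and \eqref{kappa}, the primed product is at least
\begin{equation}\label{e3}
c\,G(k_1+1,\dots,k_n+1)\ge c\,G(m_1,\dots,m_{n-1},k_n)\prod_{r<n}\kappa_r(m_r)\ge c'\,w_n(\bm)\,Q^{-\delta}.
\end{equation}

The circle has length $2\pi|z_n|$. Combining \eqref{e1}--\eqref{e3}, we find that $\gamma_\bk$ times the integral has modulus at most
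\[
C\|H\|_\rho\,\rho^{-|\bk|}Q^{2\sigma+\delta+k'-(n-1)M}
=C\|H\|_\rho\,\rho^{-|\bk|}\prod_{s<n}Q^{k_s-m_s}.
\]
The last product, summed over $\bm$, is at most $(1-Q)^{1-n}$. Thus $c_\bk=O(\rho^{-|\bk|})$. Since $\rho$ can be taken arbitrarily close to $R$, we get $R_F\ge R$.
\end{proof}

\section{$A_n$ transformation formulas}\label{sec:K}

In this section we return to functions of the form $KS$ and find all the $K$ that can be used.

Let $\widetilde L_i$ be a second sequence with the same properties as the $L_i$, and define $\widetilde\psi_\bj$ and $\widetilde N$ from it. The setting of \cite[Theorem 2.2]{BR} is \eqref{typeI}, with $a$ for $L_i$ and $b$ for $\widetilde L_i$. The setting of \cite[Theorem 1.2]{He} is \eqref{typeII} in the same way. Let $e_1,\dots,e_n$ be the elementary symmetric polynomials in $\bz$, so that $e_n=XY$.

\begin{Theorem}[The admissible factors $K$]\label{th:K}
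Let $K$ be analytic near the origin. The following are equivalent.
\begin{enumerate}
\item[(i)] For every series $S=\sum\beta_\bj\widetilde\psi_\bj$ of positive radius, $KS$ is, near the origin, the sum of an absolutely convergent series $\sum c_\bk\psi_\bk$.
\item[(ii)] $K=\mu\widetilde N/N$, where $\mu$ is a polynomial in $e_1,\dots,e_{n-1}$ whose coefficients are functions of $Y$ analytic at $Y=0$.
\end{enumerate}
Suppose that $\mu$ has total degree at most $d$, that its coefficients are analytic for $|Y|<R_0$, and that $S$ has radius $R_S>0$. Then the expansion of $KS$ converges absolutely to $KS$, away from the zeros of $N\widetilde N$, for
\[
|Y|<\min(R_0,\,Q^dR_S).
\]
\end{Theorem}

\begin{Remark}
The values of $KS$ at the finitely many nodes outside this region may be assigned at will. For $n=1$, condition (ii) holds for every $K$.
\end{Remark}

\begin{proof}
Assume (ii). Put $R=\min(R_0,Q^dR_S)$, and let $\rho<R$ be regular. On $\Gamma_p(\bm,\rho)$ each $e_i$ is $O(Q^{-|\bm|})$, so $|\mu|\le CQ^{-d|\bm|}$. Apply Lemma~\ref{lem:term} with $B=Q^{-d}$ to the series \eqref{Hseries} for $\widetilde NS$. Since $B\rho<R_S$, it gives
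\[
|\widetilde NS|\le CQ^{d|\bm|}w_p(\bm)\quad\text{on }\Gamma_p(\bm,\rho).
\]
Hence $NKS=\mu\widetilde NS\in\E_R$. Theorem~\ref{th:main} now yields (i) and the last assertion.

Conversely, assume (i), with $n\ge2$, and put $\mu=KN/\widetilde N$. Let $\E$ be the union of the spaces $\E_R$, regarded as germs at the origin. By Theorem~\ref{th:main}, condition (i) says that $\mu\E\subset\E$. Since $1\in\E$, the function $\mu$ is symmetric and holomorphic in some $D_{R_0}$, and we may take $R_0<1$.

We first make the hypothesis uniform. For a bounded sequence $\beta=(\beta_\bj)$, the function $H_\beta=\sum\beta_\bj\varphi_\bj$ lies in $\E_1$, by Theorem~\ref{th:main} with $L_i=1$. For integers $\nu>1/R_0$, let
\[
\Omega_\nu=\{\beta\in\ell^\infty:\ \|\mu H_\beta\|_{1/\nu}\le\nu\}.
\]
These sets are convex, symmetric about $0$, and cover $\ell^\infty$. They are closed, since $\beta\mapsto H_\beta(\bz)$ is continuous for each $\bz\in D_1$. By Baire's theorem, one of them contains a ball about $0$. Hence there is a regular $\rho<R_0$ such that $\|\mu\varphi_\bk\|_\rho\le C$ for all $\bk$.

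Given $\bm$ with $m_n=0$, take $\bk=(m_1,\dots,m_{n-1},M)$. Lemma~\ref{lem:size} gives $|\varphi_\bk|\ge c\rho^{2M}w_n(\bm)$ on $\Gamma_n(\bm,\rho)$. Therefore, for some integer $d\ge0$,
\[
|\mu|\le C\rho^{-2M}\le CQ^{-dM}\quad\text{on }\Gamma_n(\bm,\rho).
\]

The Taylor series of $\mu$ converges throughout $D_{R_0}$. Write it as $\sum_l\mu_l(z_1,\dots,z_{n-1})z_n^l$, where the $\mu_l$ are entire. By Cauchy's inequality,
\[
|\mu_l(x_1q^{m_1},\dots,x_{n-1}q^{m_{n-1}})|\le C(\rho|x_n|)^{-l}Q^{(l-d)M}.
\]
Let $m_1\to\infty$ with the other $m_s$ fixed. We see that, for $i<l-d$, the coefficient of $z_1^i$ in $\mu_l$ vanishes at all points $(x_2q^{m_2},\dots,x_{n-1}q^{m_{n-1}})$. So it vanishes identically.

Thus each monomial $\bz^\alpha$ in $\mu$ has $\alpha_n-\alpha_1\le d$, and by symmetry $\max_s\alpha_s-\min_s\alpha_s\le d$. Taking out powers of $z_1\cdots z_n$, we express $\mu$ as a finite combination of monomial symmetric polynomials, with coefficients analytic in $Y$. This gives (ii).
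\end{proof}

The $A_n$ extension of Wang and Ma's transformation formula in \cite[Theorem 2.3]{BR} gives the expansion, in the family \eqref{typeI}, of the function
\begin{multline}\label{WM}
\frac{(A,aAY/b)_\infty}{(aA/b,AY)_\infty}\prod_r\frac{(bqz_r,aqx_r)_\infty}{(aqz_r,bqx_r)_\infty}\\
\times\sum_\bj\frac{\Delta(\bx q^\bj)}{\Delta(\bx)}\,\beta(\bj)\,\varphi_\bj(\bz)
\prod_r\frac{1-bx_rq^{j_r+|\bj|}}{(1-bx_r)(bqz_r)_{|\bj|}} .
\end{multline}
We can now give its range of validity.

\begin{Corollary}[Validity of the $A_n$ Wang--Ma transformation]\label{cor:WM}
Let
\[
1/R_\beta=\limsup_{|\bj|\to\infty}|\Delta(\bx q^\bj)\beta(\bj)|^{1/|\bj|}.
\]
The expansion of \eqref{WM} converges absolutely to \eqref{WM} whenever $|Y|<R_\beta$, $|AY|<1$ and no denominator vanishes.
\end{Corollary}

\begin{Remark}
The sufficient conditions given after \cite[Theorem 2.3]{BR} also require $|bq/aA|<1$ and a bound on the ratios of consecutive $\beta(\bj)$. Neither is needed. The two conditions that remain cannot in general be relaxed: the first comes from the series in \eqref{WM}, and the second from the pole at $Y=1/A$.
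\end{Remark}

\begin{proof}
Apply Theorem~\ref{th:K} with $d=0$, $R_0=1/|A|$ and $R_S=R_\beta$.
\end{proof}

\section{Application: Growth of functions and infinite products}\label{sec:products}

In this section we turn the condition $H\in\E_R$ into tests that are easy to apply. Let $n\ge2$, and put
\[
\lambda=\log\frac1{|q|},\qquad\tau_n=\frac{n}{2(n-1)\lambda},\qquad \mathcal M_g(T)=\max_{|t|=T}|g(t)|.
\]

\begin{Theorem}[A growth theorem with the best constant]\label{th:growth}\
\begin{enumerate}
\item[(a)] Let $H$ be symmetric and holomorphic in $D_R$. Suppose that for each $\rho<R$ there are $C$ and $\tau<\tau_n$ with
\[
|H(\bz)|\le C\exp\Bigl(\tau\sum_s(\log^+|z_s|)^2\Bigr)\qquad(|Y|\le\rho).
\]
Then $H\in\E_R$.
\item[(b)] Let $g$ be meromorphic in $\mathbb C$. Let $g$ and $h$ be analytic at $0$ and not identically zero. Then $h(Y)g(z_1)\cdots g(z_n)$ continues to a member of some $\E_R$ if and only if $g$ is entire and
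\begin{equation}\label{ggrowth}
\log \mathcal M_g(T)\le\tau_n(\log T)^2+O(\log T)\qquad(T\to\infty).
\end{equation}
\item[(c)] In (a), the constant $\tau_n$ cannot be replaced by a larger one.
\end{enumerate}
\end{Theorem}

\begin{Remark}
By (b), the expansion of $e^{z_1+\dots+z_n}/N$ has radius zero, although the numerator is symmetric and entire.
\end{Remark}

\begin{proof}
Let $m_p=0$ and $M=|\bm|$. By \eqref{weight} and the Cauchy--Schwarz inequality,
\begin{equation}\label{logw}
\log w_p(\bm)=\frac\lambda2\Bigl(M^2+\sum_sm_s^2\Bigr)+O(M)\ge\tau_n(\lambda M)^2-C_2M,
\end{equation}
where $C_2$ depends only on $q$ and $\bx$. When the $m_s$ with $s\ne p$ are all equal, $\log w_p(\bm)=\tau_n(\lambda M)^2+O(M)$. On $\Gamma_p(\bm,\rho)$ we have $\log|z_p|=\lambda M+\log(\rho|x_p|)$, and the other variables are bounded. This proves (a).

For (b), suppose first that $g$ is entire and satisfies \eqref{ggrowth}, with $C_3\log T$ as the last term. Let $\rho$ be small. On $\Gamma_p(\bm,\rho)$, the logarithm of the modulus of our function is at most
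\[
\tau_n(\lambda M)^2+\bigl(2\tau_n\log(\rho|x_p|)+C_3\bigr)\lambda M+O(1).
\]
If $\rho$ is small enough, the coefficient of $M$ is less than $-C_2$. By \eqref{logw}, the function then lies in $\E_\rho$.

Conversely, let $H\in\E_R$ be a continuation of the function. Decrease $R$ so that $h$ is analytic for $|Y|<R$, with no zero other than possibly $Y=0$. If $g$ vanishes to order $\nu\geq0$ at the origin, then $|g(x_sq^l)|\asymp Q^{\nu l}$ for large $l$. On the line $z_s=x_sq^l$ $(s<n)$ we have
\[
h(Y)g(z_n)=H(\bz)\Big/\prod_{s<n}g(x_sq^l)\qquad\text{for }|z_n|<R|x_n|Q^{-(n-1)l}.
\]
So $g$ has no pole in this disc. Letting $l\to\infty$ shows that $g$ is entire.

Now fix $\rho<R$ and put $T_l=\rho|x_n|Q^{-(n-1)l}$. The same identity, together with $\|H\|_\rho<\infty$ and the case of equality in \eqref{logw}, gives \eqref{ggrowth} for $T=T_l$. The $T_l$ form a geometric progression and $\mathcal M_g$ is non-decreasing, so \eqref{ggrowth} holds for all large $T$.

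For (c), let $\tau>\tau_n$ and $g(t)=\sum_{i\ge0}e^{-i^2/4\tau}t^i$. Completing the square gives $\log \mathcal M_g(T)=\tau(\log^+T)^2+O(1)$. Thus $\prod_sg(z_s)$ satisfies the inequality in (a) with this $\tau$. By (b), it lies in no $\E_R$.
\end{proof}

\begin{Corollary}[Expansions of infinite products]\label{cor:prod}
Let $b_1,\dots,b_u$ and $d_1,\dots,d_v$ be non-zero, with no $b_i/d_j$ in $q^{\mathbb Z}$. Let $h$ be a non-zero power series with radius of convergence $R_h>0$. Consider
\[
H(\bz)=h(Y)\prod_s\frac{(b_1z_s,\dots,b_uz_s)_\infty}{(d_1z_s,\dots,d_vz_s)_\infty},
\]
assumed to be defined at the nodes. The expansion of $H/N$ has radius
\[
\begin{cases}
R_h,&\text{if } v=0 \text{ and } u\le1,\\
\min\bigl(R_h,|b_1b_2x_1x_2|^{-1/2}\bigr),&\text{if } v=0 \text{ and } u=n=2,\\
0,&\text{in all other cases.}
\end{cases}
\]
\end{Corollary}

\begin{Remarks}\
\begin{enumerate}
\item At the finitely many nodes with $|Y|\ge R_h$, any values may be given to $h$.
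\item The products in \cite[Theorems 1.9--1.11]{He} have $v=0$ and $u\le1$. Those expansions hold for $|Y|<R_h$, with no further inequalities on the parameters.
\item The products in \cite[Theorems 1.12--1.14]{He} have $v=2$. For $n\ge2$ and generic parameters, their expansions have radius zero. So the non-terminating cases of those statements fail, while the terminating cases are unaffected.
\item In the same way, the product in \cite[Theorem 2.5]{BR} has $v=1$. This accounts for the divergence noted there.
\end{enumerate}
\end{Remarks}

\begin{proof}
Let $g(t)=(b_1t,\dots,b_ut)_\infty/(d_1t,\dots,d_vt)_\infty$. If $v>0$, then $g$ has poles, and the radius is zero by Theorems~\ref{th:main} and~\ref{th:growth}(b).

Let $v=0$. Suppose $|t|=\rho|x_p|Q^{-M}$, with $\rho|b_ix_p|\notin Q^{\mathbb Z}$. The argument for \eqref{size1} and \eqref{gauss} gives
\begin{equation}\label{poch}
|(b_it)_\infty|\asymp(\rho|b_ix_p|)^MQ^{-\binom{M+1}2}.
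\end{equation}
Hence $\log \mathcal M_g(T)=u(\log T)^2/2\lambda+O(\log T)$. So \eqref{ggrowth} holds exactly when $u\le n/(n-1)$, which gives the third case.

In the first two cases the radius is at most $R_h$. Indeed, a holomorphic continuation of $H$ to $D_R$ continues $h$ to $|Y|<R$, since each value of $Y$ is attained at a point where $\prod_sg(z_s)\ne0$. If $u\le1$, Theorem~\ref{th:growth}(a) gives $H\in\E_{R_h}$.

If $u=n=2$, let $\rho<R_h$ avoid the discrete set excluded in \eqref{poch}. Then for large $M=|\bm|$,
\[
\max_{\Gamma_p(\bm,\rho)}\frac{|H|}{w_p(\bm)}\asymp\bigl(\rho^2|b_1b_2x_1x_2|\bigr)^M .
\]
This is bounded exactly when $\rho^2|b_1b_2x_1x_2|\le1$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{th:main} applies to any expansion in the functions \eqref{bases}, whatever the origin of the function being expanded. In particular it applies to \cite[Theorem 3.4]{BR}, where a $C_n$ series is expanded in an $A_n$ series. As with power series, it says nothing about convergence on the boundary $|Y|=R_F$.

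We have not settled the corresponding question for expansions \emph{in} $C_n$ series, as in \cite[Theorem 3.2]{BR}. The numerators there are again the $\varphi_\bk$, but the denominators are $\prod_{r,s}(aqx_rz_s)_{k_r}$. These depend on the individual $k_r$, and the resulting poles can lie inside the circles used in \S\ref{sec:main}. A criterion for that case would need a different estimate for the coefficients.

\end{document}
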